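\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cals}{\mathcal{S}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\ze}{\epsilon}
\newcommand{\zL}{\Lambda}
\newcommand{\zO}{\Omega}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\cmp}{\textup{CMP}\,}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}
\newcommand{\smod}{\underline{\textup{mod}}\,}
\newcommand{\diag}{\textup{Diag}(\cals)}

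\title{A short proof of the geometric model for syzygies over dimer tree algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schiffler and Serhiyenko proved that the stable syzygy category of a dimer tree algebra is equivalent to the category of 2-diagonals of its checkerboard polygon. We give a short direct proof, valid for chordless cycles of any length. A single invertible matrix over the algebra provides projective resolutions of all indecomposable syzygies, as well as an exact functor from the modules over a Nakayama algebra that induces the equivalence. When all chordless cycles have length three, we recover the explicit presentations of Schiffler and Serhiyenko by elimination. We also show that an indecomposable syzygy need not be $\tau$-rigid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Overview}
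A dimer tree algebra $B$ is the Jacobian algebra of a quiver $Q$ made of oriented cycles that are glued along arrows in the pattern of a tree. Although $B$ is usually wild, Schiffler and Serhiyenko \cite{SS1} discovered that its syzygies can be read off from a polygon $\cals$ with $2N$ vertices. The polygon contains one oriented \emph{radical line} $\rho(i)$ for each vertex $i$ of $Q$. A 2-diagonal $\zg$ determines a projective module $P_0(\zg)$, the sum of those $P(i)$ for which $\rho(i)$ crosses $\zg$ from right to left, and a projective module $P_1(\zg)$, given by the crossings from left to right. If all chordless cycles have length three, then a curve representing $\zg$ also determines an explicit matrix $f_\zg\colon P_1(\zg)\to P_0(\zg)$.

\subsubsection*{Main results}
We give a new proof of the following theorem, in which $R$ is the clockwise rotation of $\cals$ by one vertex.

\begin{thm}\label{main}
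Let $B$ be a dimer tree algebra. There is an equivalence
\[F\colon\diag\to\scmp B\]
such that $F(\zg)$ has a minimal projective presentation $P_1(\zg)\to P_0(\zg)$ and the following hold.
\begin{itemize}
\item[(a)] $F(\rho(i))\cong\rad P(i)$ for every vertex $i$.
\item[(b)] $F(R^{\pm1}\zg)\cong\zO^{\pm1}F(\zg)$.
\item[(c)] $F(R^{\pm2}\zg)\cong\tau^{\mp1}F(\zg)$, where $\tau$ is the Auslander-Reiten translation of $\scmp B$.
\item[(d)] The 2-pivots correspond bijectively to the irreducible morphisms between indecomposables, counted as arrows of the Auslander-Reiten quiver.
\item[(e)] $F$ induces an isomorphism of Auslander-Reiten quivers.
\item[(f)] If every chordless cycle has length three, then $F(\zg)\cong\coker f_\zg$ for every representative of $\zg$.
\end{itemize}
\end{thm}

For cycles of length three this is the main theorem of \cite{SS1}. The general case was conjectured there and proved in \cite{SS2}.

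One point in (f) needs care. Our Definition~\ref{def f} of $f_\zg$ gives exactly the matrix defined in \cite[Section 4.1]{SS1} for the representatives that we call \emph{taut}, and every 2-diagonal has such a representative. For other representatives, the wording of \cite{SS1} can admit additional entries, which the Rectangle-Trapezoid Lemma of that paper asserts to be zero. We set them to zero. Section~\ref{sect ex} shows that (f) would otherwise be false.

\subsubsection*{A small example}
Let $Q$ consist of the cycles $1\to2\to3\to4\to1$ and $2\to3\to5\to2$. Then $\cals$ is an octagon. Let $V_c$ be the sum of those $P(i)$ for which $\rho(i)$ has an endpoint at the vertex $c$. The modules $V_0,\dots,V_7$ are the terms of a periodic exact complex
\[P(3)\leftarrow P(5)\oplus P(1)\leftarrow P(2)\leftarrow P(4)\leftarrow P(1)\leftarrow P(3)\leftarrow P(4)\oplus P(5)\leftarrow P(2)\leftarrow\cdots.\]
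The syzygy of a 2-diagonal is presented by the terms between its endpoints. Thus $(0,3)$ gives the cokernel of $V_2\to V_1$, and $(0,5)=\rho(3)$ gives the cokernel of a map $V_2\oplus V_4\to V_1\oplus V_3$. In the latter map $P(1)$ cancels, and the minimal presentation of $\rad P(3)$ remains.

\subsubsection*{Applications}
The proof gives explicit, though not always minimal, resolutions for cycles of any length, whereas the presentations in \cite{SS2} are only shown to exist. The example in Section~\ref{sect ex} also disproves the conjecture of \cite[Section 8.1]{SS1} that the indecomposable syzygies are $\tau$-rigid $B$-modules.

\subsubsection*{A few words about the proof}
We construct a projective module with two bases, one indexed by the starting points of the radical lines and the other by their terminal points. The two base changes are inverse to each other. One homogeneous part of this identity says that the $V_c$ form a complex, and the other parts give a complex for every 2-diagonal. Exactness has to be checked only for the first complex, because it filters all the others. One of its cokernels is the radical of a projective, so the Hom spaces that we need can be read off from the terms of our resolutions. This proves (a)--(e) by the end of Section~\ref{sect mor}. Section~\ref{sect f} is needed only for (f).

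Apart from standard homological algebra, we use only the theorems of Amiot and Keller-Reiten recalled in Theorem~\ref{KR}. No result of \cite{SS1,SS2} is used.

\subsubsection*{Related work}
The polygon, the matrix $f_\zg$ and the statement of the theorem are due to Schiffler and Serhiyenko. In \cite{SS1} they verify exactness, indecomposability, the mesh relations and the Auslander-Reiten triangles by computing with $f_\zg$. The shorter proof in \cite{SS2} reduces $Q$ to a single cycle through a sequence of derived and singular equivalences, extending a method of Lu \cite{Lu}. The Nakayama algebra that we use appears in these papers and earlier in \cite{CGL}.

Lemma~\ref{paths} refines the result of \cite{SS1} that $B$ is schurian. It describes a projective module by a perfect matching, as is customary for dimer algebras, see \cite{CKP}. That the radicals suffice to detect all syzygies is used in \cite{SS1} and studied in general in \cite{SS3}. Our routes are modelled on Postnikov's boundary measurements \cite{Po} and on the polygon counts in the mirror functors of Bocklandt \cite{Bo} and Cho, Hong and Lau \cite{CHL}.

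\section{Preliminaries}
We work with finitely generated right modules over algebras over an algebraically closed field. Paths are composed from left to right, so a path from $i$ to $j$ defines a morphism $P(j)\to P(i)=e_iB$.

\subsection{Cohen-Macaulay modules over Jacobian algebras}
\begin{thm}[\cite{Am,KR}]\label{KR}
A finite-dimensional Jacobian algebra $B$ is Iwanaga-Gorenstein of dimension at most one. Thus the submodules of projective modules, or syzygies, are the modules $X$ with $\Ext^{>0}(X,B)=0$, and they form a Frobenius category $\cmp B$. The stable category $\scmp B$ is triangulated with shift $\zO^{-1}$. It is 3-Calabi-Yau, that is, $\sHom(X,Y)$ is dual to $\sHom(Y,\zO^{-3}X)$.
\end{thm}

For syzygies we have $\Ext^1(X,Y)=\sHom(X,\zO^{-1}Y)$. If the syzygy $X$ has no projective summand, then the sequence $0\to\rad P(i)\to P(i)\to S(i)\to0$ gives
\begin{equation}\label{top}
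\Ext^1(X,\rad P(i))\cong\Hom(X,S(i)).
\end{equation}
The dimension of this space is the multiplicity of $P(i)$ in the projective cover of $X$.

\subsection{The category of 2-diagonals}
Number the vertices of a $2N$-gon $\cals$, $N\ge3$, clockwise by the integers modulo $2N$. An \emph{interval} is a pair of integers $(a,b)$ such that $b-a$ is odd and $0<b-a<2N$. If $3\le b-a\le2N-3$, the diagonal joining $a$ and $b$ is a \emph{2-diagonal}, and we orient it from its even to its odd endpoint. Its \emph{2-pivots} lead to $(a+2,b)$ and $(a,b+2)$, whenever these are 2-diagonals. The category $\diag$ is the additive mesh category of the resulting quiver with translation $R^{-2}$, see \cite{BM}.

Let $\zL$ be the path algebra of the oriented $N$-cycle modulo the paths of length $N-1$, with vertices labelled by the odd classes modulo $2N$. For an interval $(a,b)$ with $a$ even, let $Z(a,b)$ be the uniserial $\zL$-module with composition factors $a+1,a+3,\dots,b-2$ from socle to top. It is zero if $b-a=1$ and projective if $b-a=2N-1$. The following is well known.

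\begin{lemma}\label{nakayama}
The assignment $(a,b)\mapsto Z(a,b)$ is an equivalence $\diag\to\smod\zL$. It identifies the quiver of 2-pivots with the Auslander-Reiten quiver, $R$ with $\zO$, and $R^2$ with $\tau^{-1}$.
\end{lemma}

\begin{proof}
We have $\zO Z(a,b)=Z(b+1-2N,a+1)$, and the almost split sequences are
\[0\to Z(a,b)\to Z(a+2,b)\oplus Z(a,b+2)\to Z(a+2,b+2)\to0,\]
see \cite[V.4]{ASS}. Send the 2-pivots to the inclusions and to the projections, multiplying a projection by $-1$ if its domain has odd length. Then the mesh relations hold. In the mesh category, all paths that increase $(a,b)$ to $(a',b')$ agree up to sign, and they vanish unless $a'<b-1$ and $b'<a+2N-1$. The remaining ones are sent to the maps $Z(a,b)\twoheadrightarrow Z(a',b)\hookrightarrow Z(a',b')$ that do not factor through a projective, and these form bases of the stable Hom spaces.
\end{proof}

\section{The checkerboard polygon and the algebra}

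\subsection{The construction}
We recall the definitions of \cite{SS1}. Let $Q$ be a finite connected quiver without loops and 2-cycles. A \emph{chordless cycle} is an oriented cycle without repeated vertices that is a full subquiver, and a \emph{boundary arrow} is an arrow contained in just one chordless cycle. The \emph{dual graph} $G$ has a vertex for each chordless cycle and a leaf for each boundary arrow. An arrow shared by two cycles gives an edge between them, and a boundary arrow gives an edge from its cycle to its leaf. We assume that each arrow lies in a chordless cycle, that $G$ is a tree, and that the boundary arrows form a simple unoriented cycle. Gluing the cycles along $G$, we see that $Q$ is a polygon, dissected by its interior arrows into the chordless cycles.

The \emph{dimer tree algebra} $B$ is the Jacobian algebra for the sum of the chordless cycles, where adjacent cycles have opposite signs. For an arrow $\za\colon u\to v$, let $\bar\za$ be the path from $v$ to $u$ that completes $\za$ to a chordless cycle. The relations of $B$ say that the two choices of $\bar\za$ agree if $\za$ is interior, and that $\bar\za=0$ if $\za$ is a boundary arrow.

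Draw $G$ in a disc, with its leaves on the boundary, so that the edges at each chordless cycle appear counterclockwise in the order of the cycle. This is the twisted embedding of \cite{SS1}. Mark a point $\za$ on each edge $\za$. Surround each chordless cycle by a shaded polygon whose corners are its arrows. At each leaf $\za$, draw a shaded \emph{boundary triangle} with apex $\za$ and base on the boundary. In both shaded regions at $\za\colon u\to v$, label the sides before and after the corner $\za$, in counterclockwise order, by $u$ and $v$. The chordless cycles through a vertex $i$ form a fan, so the sides labelled $i$ form a simple arc, the \emph{radical line} $\rho(i)$. The lines $\rho(u)$ and $\rho(v)$ cross at $\za$, and there are no other crossings.

A \emph{zigzag path} is a path $w_1\to\dots\to w_m$ in $Q$, with $m\ge3$, whose arrows form a path between two leaves of $G$. The white regions correspond to the zigzag paths, their sides being $w_1,\dots,w_m$ in clockwise order. Going clockwise along the boundary of the disc, we meet the triangle of the last arrow, then the white region, and then the triangle of the first arrow. If $m$ is even, we contract the boundary arc of this white region to a point. The result is the \emph{checkerboard polygon} $\cals$, whose vertices are the endpoints of the radical lines.

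\subsection{Properties of $\cals$}
Give the shaded regions signs according to the bipartition of $G$. Orient the sides counterclockwise around the positive regions and clockwise around the negative ones. This orients each radical line, and we call its two \emph{ends} its \emph{source} and its \emph{sink}. Looking at a crossing point, we see that $\rho(j)$ crosses $\rho(i)$ from right to left if and only if there is an arrow $i\to j$.

\begin{lemma}
The vertices of $\cals$ carry sources and sinks alternately. Two crossing radical lines have no common endpoint, and every radical line is a 2-diagonal.
\end{lemma}

\begin{proof}
The two ends at a boundary triangle are a source and a sink. The orientations alternate around a white region, so its two ends have the same type exactly when $m$ is even, which is when they lie at the same vertex. In that case $m\ge4$, and the interior arrow $w_2\to w_3$ separates $w_1$ from $w_m$ in $Q$. Hence $\rho(w_1)$ and $\rho(w_m)$ do not cross. Finally, every radical line is crossed by another one, so its endpoints are not neighbors.
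\end{proof}

We number the $2N$ vertices so that the sources are even. Let $\zg$ be the 2-diagonal given by an interval $(a,b)$, with $a$ of either parity. Then $P(i)$ is a summand of $P_0(\zg)$ if and only if
\begin{equation}\label{cross}
\text{one end of $\rho(i)$ is in $\{a+1,a+3,\dots,b-2\}$ and the other is strictly between $b$ and $a+2N$.}
\end{equation}
For $P_1(\zg)$ the first set is replaced by $\{a+2,a+4,\dots,b-1\}$. Hence $P_1(\zg)=P_0(R\zg)$.

\subsection{Properties of $B$}
Two adjacent chordless cycles at a vertex $x$ share an arrow at $x$, so they are equal as elements of $e_xBe_x$. The outermost ones contain a boundary arrow at $x$ and vanish. Therefore
\begin{equation}\label{zero}
\za\bar\za=0=\bar\za\za\quad\text{for every arrow }\za .
\end{equation}

\begin{lemma}\label{paths}
Fix a vertex $z$. There are a set $U$ of vertices, a set $\mu$ containing exactly one arrow of each chordless cycle, and elements $p_x\in e_xBe_z$ such that
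\begin{itemize}
\item[(a)] the $p_x$ with $x\in U$ form a basis of $Be_z$, and the other $p_x$ are zero;
\item[(b)] for $\za\colon u\to v$, we have $\za p_v=0$ if $\za\in\mu$, and $\za p_v=p_u$ otherwise;
\item[(c)] no boundary arrow in $\mu$ ends in $U$;
\item[(d)] each arrow with exactly one endpoint in $U$ lies on a zigzag path $w_1\to\dots\to w_m$ for which $w_k\in U$ precisely when $k$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $z\in U$, $p_z=e_z$, and a boundary arrow $\zb_0$ between $z$ and a vertex $y$. If $\zb_0$ ends at $z$, let $\zb_0\notin\mu$, $y\in U$ and $p_y=\zb_0$. Otherwise let $\zb_0\in\mu$, $y\notin U$ and $p_y=0$. Now attach the chordless cycles one at a time. Each has the form
\[u\xrightarrow{\ \zb\ }v\xrightarrow{\ \zb'\ }x_1\to\dots\to x_r\to u,\]
where $\zb$ is old and the $x_k$ are new. If $\zb\notin\mu$, put $\zb'$ into $\mu$. Let $p_{x_k}=(x_k\to\dots\to u)\,p_u$. Put $x_k$ into $U$ if and only if $u\in U$, with one exception: $x_1\notin U$ if $\zb'$ is a boundary arrow in $\mu$. Then (c) holds.

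Only $\zb'$ has to be checked in (b), and $\zb'p_{x_1}=\bar\zb p_u$. If $\zb\notin\mu$, this is $\bar\zb\zb p_v=0$. If $\zb\in\mu$, it is $p_v$, by (b) in the older cycle containing $\zb$, or because both vanish when $\zb=\zb_0$. This proves (b), and so the $p_x$ span $Be_z$. In the exceptional case $p_{x_1}=\overline{\zb'}p_v=0$. By induction, $p_x=0$ for all $x\notin U$.

Call an arrow \emph{cut} if it has exactly one endpoint in $U$. We check inductively that a cut arrow is in $\mu$ if and only if it leaves $U$. If $\zb$ enters $U$, then $\zb'\in\mu$, and no $x_k$ is in $U$. If $\zb$ leaves $U$, then $\zb'\notin\mu$, and all $x_k$ are in $U$. In both cases the cut arrows of the cycle are $\zb$ and $\zb'$. If $\zb$ is not cut, then the cycle has no cut arrows, unless $u,v\in U$ and we are in the exceptional case. Then the cut arrows are the boundary arrow $\zb'\in\mu$, which leaves $U$, and its successor. This completes the induction. It also shows that the cut arrows link up to zigzag paths, each starting with a boundary arrow that leaves $U$, which is (d).

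It remains to show that $p_x\ne0$ for $x\in U$. On a vector space with basis $q_x$, $x\in U$, let $\za\colon u\to v$ send $q_v$ to $q_u$ if $\za\notin\mu$ and $u\in U$, which forces $v\in U$. Let it act as zero otherwise. Then $\bar\za$ sends $q_u$ to $q_v$ if $\za\in\mu$ and $v\in U$, and acts as zero otherwise. This does not depend on the choice of $\bar\za$, and by (c) it is zero for boundary arrows. So we have a left $B$-module, in which $p_xq_z=q_x$ for $x\in U$.
\end{proof}

The proof takes place in the uncompleted path algebra and shows that every nontrivial cyclic path is zero. Thus completion changes nothing, $B$ is finite-dimensional, and Theorem~\ref{KR} applies.

\section{Objects of the syzygy category}

\subsection{Routes}\label{sect routes}
For each arrow $\za\colon u\to v$, take a copy of $P(u)\oplus P(v)$ with generators $\xi^+_\za=e_u$ and $\eta^+_\za=e_v$. Define a second pair of generators by
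\begin{equation}\label{change}
\xi^-_\za=\xi^+_\za-\eta^+_\za\bar\za,\qquad \eta^-_\za=\xi^+_\za\za-\eta^+_\za .
\end{equation}
By \eqref{zero}, the same formulas hold with the superscripts exchanged. Attach $\xi_\za^\pm$ and $\eta_\za^\pm$ to the sides $u$ and $v$ of the shaded region of sign $\pm$ at $\za$. Each side of a chordless cycle now carries two generators, one from each of its corners. Let $\caln$ be the direct sum of all the copies, modulo the relations that equate these two generators. A side of a boundary triangle carries one generator, which we identify with the corresponding end.

We can travel along all radical lines \emph{downstream}, from sources to sinks, or \emph{upstream}. Fix one of these directions. Call a shaded region \emph{wide} if we travel counterclockwise around it, and \emph{narrow} otherwise. Write $\xi_\za,\eta_\za$ for the generators that have the sign of the narrow regions. The \emph{input} and \emph{output} of a region at its corner $\za$ are
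\[(\mathrm{in}_\za,\mathrm{out}_\za)=(\xi_\za,\eta_\za)\ \text{ if it is narrow},\qquad (\mathrm{in}_\za,\mathrm{out}_\za)=(\eta_\za,\xi_\za)\ \text{ if it is wide}.\]
Thus the output of either region at $\za$ is the input of the other. For arrows $\za,\zb$ of a chordless cycle, let $[\za,\zb]$ be the subpath of the cycle after $\za$ and before $\zb$. In particular $[\zb,\zb]=\bar\zb$.

\begin{lemma}\label{local}
The relations of $\caln$ at a chordless cycle $C$ are equivalent to
\[\mathrm{out}_\zb=\mathrm{in}_{\text{successor of }\zb}\quad\text{if $C$ is narrow},\qquad
\mathrm{out}_\zb=-\sum_{\za\in C,\ \za\ne\zb}\mathrm{in}_\za\,[\za,\zb]\quad\text{if $C$ is wide}.\]
\end{lemma}

\begin{proof}
The narrow case is the definition. Let $C=\za_1\cdots\za_r$ be wide, and denote the generators with the sign of $C$ by $\xi',\eta'$. By \eqref{change} the relations read $\xi'_{\za_{k+1}}-\xi'_{\za_k}\za_k=-\eta_{\za_k}$. Since $C=0$, a finite geometric series inverts this system and gives $\xi'_\zb=-\sum_{\za\in C}\eta_\za[\za,\zb]$. Now substitute $\xi'_\zb=\xi_\zb-\eta_\zb\bar\zb$, which cancels the term $\za=\zb$.
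\end{proof}

So each relation expresses one output of a cycle through the inputs at its \emph{other} corners. As $G$ is a tree, repeated substitution terminates and eliminates all these outputs. Hence $\caln$ is projective, and the outputs of the boundary triangles form a basis. These are the ends at which our travel starts. The other end of the boundary triangle at $\za$ equals $\mathrm{in}_\za$ if the triangle is narrow, and $\mathrm{out}_\za\za-\mathrm{in}_\za$ if it is wide.

The terms produced by the substitution are as follows. The path in $G$ from a point $\za$ to another point $\zb$ is a \emph{route} if it leaves every narrow cycle through the predecessor of the arrow through which it entered. Its \emph{weight} is the product of the factors $-[\za',\zb']$ over the wide cycles, entered at $\za'$ and left at $\zb'$. We draw a route as a simple curve along the radical lines. It follows one side of each narrow region, runs counterclockwise around each wide region, and turns left exactly at the arrows of its weight. At a boundary arrow we extend it straight to an end. The left turn around the apex $\za$ of a wide boundary triangle also counts as a route between ends, of weight $\za$.

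Using both directions, we see that the sources and the sinks are two bases of $\caln$. For ends $\ze,\ze'$ of opposite types, let $D(\ze,\ze')\in B$ be the coefficient of $\ze$ in $\ze'$. Up to sign, it is the weight of the route from $\ze$ to $\ze'$, and it is zero if there is no such route. It equals $\pm e_i$ for the two ends of $\rho(i)$ and lies in $\rad B$ otherwise. Since the two base changes are inverse to each other,
\begin{equation}\label{inverse}
\sum_{\ze'}D(\ze,\ze')D(\ze',\ze'')\quad\text{is an idempotent $e_i$ if $\ze=\ze''$, and zero otherwise.}
\end{equation}

\begin{lemma}\label{convex}
Suppose that a route runs along $\rho(x_0),\dots,\rho(x_m)$ from the vertex $c$ to the vertex $c'$, where $(c,c')$ is an interval. Then $\rho(x_k)$, in the direction of travel, is given by an interval $(c_k,c'_k)$ such that
\[c'-2N<c_m<\dots<c_0=c<c'=c'_m<\dots<c'_0<c+2N.\]
\end{lemma}

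\begin{proof}
Let $c_0=c$. As $\rho(x_{k+1})$ crosses $\rho(x_k)$ from right to left, we can choose the intervals recursively with $c_{k+1}<c_k<c'_{k+1}<c'_k$. It remains to see that $c'_m>c$. Let $r_k$ be the curve that follows the route until it reaches $\rho(x_k)$ and then stays on this line. It is simple, because after leaving the route it runs along a branch of $G$ that the route does not enter. The curve $r_{k+1}$ leaves $r_k$ to the left and does not meet it again, since two radical lines cross at most once. By induction it ends between $c$ and $c'_k$.
\end{proof}

\subsection{Exactness}
For $c\in\mathbb Z$, let $V_c$ be the sum of the $P(i)$ for which $\rho(i)$ has an end at $c$. For an interval $(c,c')$, let $D_{c,c'}\colon V_{c'}\to V_c$ be the matrix with entries $D(\ze,\ze')$.

\begin{prop}\label{square}
If $c''-c$ is even and $0<c''-c<2N$, then $\sum_{c<c'<c''}D_{c,c'}D_{c',c''}=0$.
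\end{prop}

\begin{proof}
Consider only the ends with the parity of $c$. Let the degree of an arrow $u\to v$ be the counterclockwise distance from the end of $\rho(u)$ to the end of $\rho(v)$. The lines of a chordless cycle have one such end in each branch of $G$ at that cycle, in counterclockwise order. Hence every chordless cycle has degree $2N$, and $B$ is graded.

A term of \eqref{inverse} comes from two routes with intervals $(c,c')$ and $(c',d)$ and with weights $p$ and $q$. By Lemma~\ref{convex}, the last line of the first route has the interval $(c-\deg p,\,c')$. The second route starts backwards along this line, whose interval is now $(c',\,c-\deg p+2N)$. Applying the lemma again, we get $d=c+2N-\deg pq$. Our sum is therefore the homogeneous component of \eqref{inverse} of degree $c+2N-c''>0$.
\end{proof}

\begin{prop}\label{exact}
The complex $V=(V_c,D_{c,c+1})$ is exact.
\end{prop}

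\begin{proof}
It is a complex by Proposition~\ref{square}. We fix a vertex $z$ and show that $Ve_z$ is exact, in the notation of Lemma~\ref{paths}. Unroll the boundary of $\cals$ and list the boundary arrows clockwise as $\za_s$, $s\in\mathbb Z$. The differential maps the ends at $\za_s$ to ends at arrows $\za_{s'}$ with $s'\le s$. This defines a filtration of $Ve_z$, finite in each degree, whose factors are the two-term complexes $P(v)e_z\to P(u)e_z$ given by the arrows $\za_s\colon u\to v$. Let $H_s$ be the homology of the $s$-th factor. By the spectral sequence of the filtration, it suffices to show that the induced complex $\cdots\to H_{s+1}\to H_s\to\cdots$ is exact.

By parts (a)--(c) of the lemma, $H_s=0$ unless exactly one endpoint $x$ of $\za_s$ lies in $U$, and then $H_s$ has the basis $p_x$. Such an arrow is the first or the last arrow of a zigzag path $w_1\to\dots\to w_m$ as in part (d). Let $\za_{t+1}$ and $\za_t$ be the first and the last arrow of this path. It is enough to show that $H_{t+1}\to H_t$ is an isomorphism.

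Let $l$ be the odd one of $m-1$ and $m$. The two spaces have the bases $p_{w_1}$ and $p_{w_l}$, and the end of $\rho(w_1)$ lies one vertex after the end of $\rho(w_l)$. The zigzag path, read backwards in $G$, is a route between these ends. Its weight is $\pm\lambda_{l-1}\cdots\lambda_4\lambda_2$, where $\lambda_k$ completes $w_{k-1}\to w_k\to w_{k+1}$ to a chordless cycle. For even $k$, the arrow $w_{k-1}\to w_k$ leaves $U$ and so belongs to $\mu$. Hence $\lambda_k$ avoids $\mu$, and the weight maps $p_{w_1}$ to $\pm p_{w_l}$.
\end{proof}

\subsection{The syzygies $M(a,b)$}
\begin{definition}
For an interval $(a,b)$, let $P(a,b)=V_{a+1}\oplus V_{a+3}\oplus\dots\oplus V_{b-2}$. Let $M(a,b)$ be the cokernel of the triangular matrix
\[P(a+1,b+1)\longrightarrow P(a,b)\]
whose component $V_{c'}\to V_c$ is $D_{c,c'}$ if $c<c'$, and zero otherwise.
\end{definition}

\begin{prop}\label{objects}
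Let $(a,b)$ be an interval.
\begin{itemize}
\item[(a)] $M(a,b)$ is a syzygy, and $\zO M(a,b)\cong M(a+1,b+1)$ in $\scmp B$.
\item[(b)] If $a<c\le b$ and $c-a$ is odd, there is an exact sequence
\[0\to M(a,c)\to M(a,b)\to M(c-1,b)\to0.\]
These inclusions and projections commute with each other.
\item[(c)] $\Ext^1(M(a,b),\rad P(i))$ has dimension one if \eqref{cross} holds, and is zero otherwise. In particular, $M(a,a+2N-1)$ is projective.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{square}, the modules $P(a+k,b+k)$, $k\in\mathbb Z$, form a complex. By triangularity, the $P(a+k,c+k)$ form a subcomplex, and the quotient consists of the $P(c-1+k,b+k)$. For $b-a=3$ the complex is $V$. So all these complexes are exact, by induction on $b-a$. This proves (a) and (b).

The space in (c) equals $\Ext^1(M(a-1,b-1),S(i))$. We compute it by applying $\Hom(-,S(i))$ to the complex and taking cohomology at $P(a,b)$. All terms then have dimension at most one, and the only surviving entries of $D$ are those between the two ends of $\rho(i)$. The term at $P(a,b)$ is nonzero if and only if $\rho(i)$ has an end $c\in\{a+1,a+3,\dots,b-2\}$. One of the two adjacent differentials is nonzero if and only if the other end lies in $[a,c)$ or in $(c,b-1]$. This gives \eqref{cross}, and the last claim follows from \eqref{top}.
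\end{proof}

For a 2-diagonal $\zg=(a,b)$ with $a$ even, let $M_\zg$ be the module obtained from $M(a,b)$ by removing its projective summands. By \eqref{top}, its projective cover is $P_0(\zg)$.

\section{Morphisms of the syzygy category}\label{sect mor}
Let $E_c=M(c-3,c)$, so that $\zO E_c\cong E_{c+1}$. These modules detect the endpoints of a 2-diagonal.

\begin{lemma}\label{ends}
Let $(a,b)$ be a 2-diagonal. Then $\sHom(M(a,b),E_c)$ has dimension one if $c$ is an endpoint of $(a,b)$, and is zero otherwise. The same holds for $\sHom(\rad P(i),E_c)$ and the endpoints of $\rho(i)$.
\end{lemma}

\begin{proof}
Some chordless cycle has at most one interior arrow, so there is a zigzag path $w_1\to w_2\to w_3$ of two boundary arrows. Let $\lambda$ complete it to a chordless cycle. The ends at its two boundary triangles belong to $\rho(w_2),\rho(w_3),\rho(w_1),\rho(w_2)$ and lie at consecutive vertices $d-2,d-1,d,d+1$. Thus $E_{d+1}=P(w_3)/\lambda B$. The only arrow starting at $w_2$ is $w_2\to w_3$, and the only defining relation starting there is $(w_2\to w_3)\lambda$. Hence $E_{d+1}\cong\rad P(w_2)$ and
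\[\sHom(M(a,b),E_d)\cong\Ext^1(M(a,b),\rad P(w_2)).\]
The line $\rho(w_2)=(d-2,d+1)$ satisfies \eqref{cross} exactly when $d$ is an endpoint of $(a,b)$. This proves the first claim for $c=d$, and applying powers of $\zO$ proves it for all $c$.

By the Calabi-Yau property, $\sHom(\rad P(i),E_c)$ is dual to $\Ext^1(M(c-1,c+2),\rad P(i))$. So the second claim is a case of Proposition~\ref{objects}(c).
\end{proof}

\begin{thm}\label{equivalence}
There is an exact functor $L\colon\textup{mod}\,\zL\to\cmp B$ with $LZ(a,b)=M(a,b)$, and it induces a triangle equivalence $\smod\zL\to\scmp B$. Moreover $M_{\rho(i)}\cong\rad P(i)$.
\end{thm}

\begin{proof}
The morphisms between the indecomposable projective $\zL$-modules are generated by the maps
\[Z(a,a+2N-1)\twoheadrightarrow Z(a+2,a+2N-1)\hookrightarrow Z(a+2,a+2N+1),\]
subject to the vanishing of products of $N-1$ such maps. The same products for $M$ vanish, because they factor through $M(a+2N-2,a+2N-1)=0$. So replacing $Z$ by $M$ defines $L$ on the projectives, and we extend it to a right exact functor. The projective resolution of $Z(a,b)$ is spliced from sequences of the form in Proposition~\ref{objects}(b), and $L$ sends it to the splice of the corresponding sequences for $M$. Hence $LZ(a,b)=M(a,b)$ and $L$ is exact. Since $L$ preserves projectives, it induces a triangle functor on the stable categories \cite[I.2.8]{H}.

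\emph{The functor is fully faithful.} The simple modules generate $\smod\zL$ as a triangulated category. By the five lemma, it suffices to consider morphisms from a nonzero, non-projective $Z(a,b)$ to a simple module $Z(c-3,c)$. By Lemma~\ref{ends}, both Hom spaces vanish unless $c\equiv b$, and then both have dimension one. So we must show that the projection $M(a,b)\to E_b$ is nonzero in $\scmp B$. If it were zero, its triangle would split and give $M(a,b-2)\cong M(a,b)\oplus E_{b+1}$. But $\sum_{c\bmod 2N}\dim\sHom(-,E_c)$ is at most $2$ on the left and equal to $4$ on the right.

\emph{The functor is dense.} Its image $\cald$ is a triangulated subcategory, closed under summands, with finitely many indecomposables. It contains all $E_c$. Any object $X$ thus has a minimal right $\cald$-approximation $X'\to X$, whose cone $X''$ satisfies $\sHom(\cald,X'')=0$ by Wakamatsu's lemma \cite[Section 2]{IY}. The Calabi-Yau property gives $\sHom(X'',\cald)=0$, so $X\cong X'\oplus X''$.

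For $X=\rad P(i)$, Lemma~\ref{ends} forces $X'\cong M_{\rho(i)}$. The projective cover of this summand is $P_0(\rho(i))=\bigoplus_{i\to j}P(j)$, which is the whole projective cover of $\rad P(i)$. Therefore $\rad P(i)\cong M_{\rho(i)}$ lies in $\cald$. For arbitrary $X$ it follows that $\Ext^1(X'',\rad P(i))=0$ for all $i$, and $X''=0$ by \eqref{top}.
\end{proof}

\section{The matrix $f_\zg$}\label{sect f}
We show that $M_\zg$ and $\coker f_\zg$ arise from the same quotient of $\caln$, by two different eliminations.

\subsection{Cutting along $\zg$}
Let $\zg=(a,b)$ with $a$ even. The ends strictly between $a$ and $b$ lie on the \emph{left} of $\zg$, and those strictly between $b$ and $a+2N$ lie on the \emph{right}. Assign each end at $a$ or $b$ to either side. Let $\caln_\zg$ be the quotient of $\caln$ by the left sources and the right sinks.

\begin{lemma}\label{quotient}
The module $\caln_\zg$ is the direct sum of $M_\zg$ and a projective module.
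\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the sums of the projectives at the left sinks and at the left sources. Since the sinks are a basis of $\caln$, the module $\caln_\zg$ is the cokernel of the submatrix $g\colon Y\to X$ of $D$. Write $g=g_1+g_2$, where $g_1$ consists of the entries whose sink precedes the source in $[a,b]$. Then $g_1$ is the matrix defining $M(a,b)$, enlarged by zero rows and columns. Let $h\colon X\to Y$ consist of the entries of $D$ whose source precedes the sink. Proposition~\ref{square} gives $g_1h=0$ and $hg_1=0$.

Write $X=X'\oplus K$ and $Y=Y'\oplus K$, where $K$ corresponds to the lines that have both ends on the left and the source before the sink. By Lemma~\ref{convex}, the first and the last line of a route contributing to $g_2$ are of this kind. So $g_2$ has only a component $K\to K$. This component and the corresponding one of $h$ are invertible, since modulo the radical they are diagonal with entries $\pm1$. With $\pi\colon Y\to K$ the projection, we get
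\[Y=Y'\oplus h(K),\qquad X=\ker(\pi h)\oplus K.\]
Now $g_1$ vanishes on $h(K)$ and maps $Y'$ into $\ker(\pi h)$, while $g_2$ vanishes on $Y'$ and maps $h(K)$ isomorphically onto $K$. Hence $\coker g_1\cong\coker g\oplus K$.
\end{proof}

\subsection{Definition of $f_\zg$}
For the rest of this section, all chordless cycles have length three. A \emph{representative} of $\zg$ is a curve that avoids the crossing points and has the minimal number of crossings with the radical lines. In each shaded triangle on its way, it cuts off a corner $\za_s$, $1\le s\le n$. It crosses the lines of the two endpoints of $\za_s$, which we call $i_s$ and $j_s$ so that $P(i_s)$ belongs to $P_0(\zg)$ and $P(j_s)$ to $P_1(\zg)$. There is one exception. If the curve starts or stops inside a boundary triangle, then $\za_s$ is its apex, only one side is crossed, and only one of $i_s,j_s$ is defined. No line is crossed twice, so for $1<s<n$ the arrow $\za_s$ has no vertex in common with any other $\za_t$.

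If $|s-t|=1$, then $\za_s$ and $\za_t$ lie on the zigzag path of the white region between them. The step from $s$ to $t$ is \emph{forward} if $\za_t$ comes first on this path. For any $s\ne t$, the path in $G$ from $\za_s$ to $\za_t$ traverses a strip of triangles of $Q$. We call the arrows on this path, including $\za_s$ and $\za_t$, the \emph{rungs}. The other arrows of the strip form two walks from $\za_s$ to $\za_t$, the \emph{rails}.

\begin{definition}\label{def f}
The entry $P(j_t)\to P(i_s)$ of $f_\zg$ is $\za_s$ or $\bar\za_s$ if $s=t$, whichever leads from $i_s$ to $j_s$. If $s\ne t$, all steps from $s$ to $t$ are forward, and one of the rails is an oriented path from $i_s$ to $j_t$, then the entry is this path. All other entries are zero.
\end{definition}

We need the shape of these strips. The two zigzag paths through $\za_r$ traverse this edge of $G$ in opposite directions. So if the two steps at $r$ both point towards $r$, or both point away from $r$, then $\za_r$ lies on the path from $\za_{r-1}$ to $\za_{r+1}$. If they point in the same direction, this path instead passes through the other two arrows of a triangle $T_r$ containing $\za_r$. Consequently, if all steps from $s$ to $t$ are forward, then
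\begin{equation}\label{shape}
\parbox{0.85\textwidth}{the path from $\za_s$ to $\za_t$ leaves each $T_r$, with $r$ strictly between $s$ and $t$, through the successor of the arrow of entry. It leaves all other triangles, among them the first and the last, through the predecessor.}
\end{equation}
We call the representative \emph{taut} if no two triangles $T_r,T_{r+1}$ are adjacent.

The definition in \cite{SS1} uses \emph{valid} paths, in which no two arrows belong to the same 3-cycle. There a step from $s$ to $t$ is forward if a valid path leads from $i_s$ to $j_t$ or from $j_s$ to $i_t$, and a valid path from $i_s$ to $j_t$ takes the place of our rail.

\begin{lemma}\label{compare}
The two notions of a forward step agree. The two matrices agree, except for valid paths that contain the common arrow of adjacent triangles $T_r,T_{r+1}$. Every 2-diagonal has a taut representative.
\end{lemma}

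\begin{proof}
An oriented rail is valid. Since $Q$ is a triangulated polygon, a valid path has no repeated vertices and no chords, because a shortest offending subpath would consist of two sides of a triangle. In particular, a valid path between two vertices of a strip stays in the strip.

For a single step, the rails join the vertices $w_k$ of the zigzag path whose indices have equal parity. As the orientations alternate around a white region, they join $i_s$ to $j_t$ and $j_s$ to $i_t$. Both are oriented towards smaller indices. A path in the strip from $w_k$ to $w_l$ with $l\ge k+2$ visits $w_k,w_{k+1},w_{k+2}$ and is not valid. This proves the first claim.

A valid path from $i_s$ to $j_t$ that is not a rail uses a rung $x\to y$. The previous rung, if there is one, contains $x$. Otherwise the path would have met $y$ or a neighbor of $y$ before $x$. Likewise the next rung contains $y$. So each triangle of the strip at $x\to y$ is left through a successor, and the second claim follows from \eqref{shape}.

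Finally, choose a representative for which the strips of the steps have the least total number of triangles. Suppose that $T_r=(u\to v\to k\to u)$ and $T_{r+1}=(k\to u\to u'\to k)$ are adjacent, numbered in the forward direction, so that $\za_r=(u\to v)$ and $\za_{r+1}=(u'\to k)$. Then $v\to k$ lies on the zigzag path of the previous step, $u\to u'$ lies on that of the next step, and $v\to k\to u\to u'$ is part of a third zigzag path. So the curve can cut off the corners $v\to k$ and $u\to u'$ instead. It crosses the same lines as before, and the total drops by two, a contradiction.
\end{proof}

\subsection{The cokernel of $f_\zg$}
\begin{prop}\label{cokernel}
For every representative of $\zg$, we have $\coker f_\zg\cong M_\zg$.
\end{prop}

\begin{proof}
Assign each end at $a$ or $b$ to the side of the curve on which its line lies. It suffices to show that $\coker f_\zg\cong\caln_\zg$. Indeed, $\caln_\zg$ is then generated by the projective cover $P_0(\zg)$ of $M_\zg$, so the projective summand in Lemma~\ref{quotient} is zero.

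\emph{Generators and relations.} The curve cuts $G$ exactly at the edges $\za_s$. We apply Lemma~\ref{local} downstream in the components on its left and upstream in those on its right. The ends killed in $\caln_\zg$ are then the outputs of the boundary triangles, apart from the exceptional triangles treated below. Let $x_s,y_s$ be the input and output at $\za_s$ of the left region, and $x'_s,y'_s$ those of the right region. The inputs belong to the vertex $i_s$ and the outputs to $j_s$. The two regions are both wide or both narrow, and \eqref{change} becomes
\begin{equation}\label{glue}
\begin{array}{lll}
y'_s=y_s-x_s\bar\za_s,\quad & x'_s=y_s\za_s-x_s\quad &\text{if they are wide},\\[2pt]
y'_s=x_s\za_s-y_s, & x'_s=x_s-y_s\bar\za_s &\text{if they are narrow}.
\end{array}
\end{equation}
Substitution inside the components eliminates all other generators. It expresses $y_t$ as the sum of the $x_s$ times the weights of the routes from $\za_s$ to $\za_t$ within the left component at $\za_t$, and similarly for $y'_t$ on the right.

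If the curve starts or stops in the triangle at $\za_s$, then the source and the sink of this triangle lie on different sides. If $i_s$ is defined, neither is killed, and we have an input but no relation. If $j_s$ is defined, both are killed, so the input is zero and the relation is that the output vanishes. Thus in all cases only routes from some $i_s$ to some $j_t$ matter.

\emph{The routes.} In a strip, the rail through the input vertex of the first triangle passes through the input and output vertices of all the triangles. It has an arrow pointing backwards exactly at the narrow triangles that are left through a successor. So the strip gives a route if and only if this rail is an oriented path, and then the rail is the weight up to sign.

The arrows $\za_s$ and $\za_t$ are attached to the same component if and only if all steps between them point in the same direction, say from $s$ to $t$. We claim that no route leads back from $i_t$ to $j_s$. On such a route every narrow triangle would be some $T_r$, by \eqref{shape}. No wide triangle could be a $T_r$, for its neighbors would be $T_{r\pm1}$, and its third vertex would lie on both $\za_{r-1}$ and $\za_{r+1}$. So the route would leave each wide triangle through a successor and have trivial weight, contradicting $i_t\ne j_s$. Hence the weights that occur are, up to sign, the off-diagonal entries of $f_\zg$.

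\emph{Elimination.} If two steps point towards $s$, then no route starts at $\za_s$, and the second equation in \eqref{glue} only eliminates $x'_s$. Otherwise one of $y_s,y'_s$ is zero. Then the first equation and \eqref{zero} reduce the second to $x'_s=\pm x_s$. What remains is the generator $x_s$ and the first equation for each $s$. This presentation of $\caln_\zg$ is $f_\zg$, up to the signs of its entries.

\emph{Signs.} A \emph{block} is a maximal sequence of forward steps from some $s$ to some $t$ for which all $T_r$ in between are wide. It occupies the rows $i_r$, $r\ne t$, and the columns $j_r$, $r\ne s$, of this sequence. Each nonzero off-diagonal entry lies in one block. Up to signs of rows and columns, the entry of a block at $(i_r,j_{r'})$ has the sign $(-1)^w$, where $w$ counts the wide triangles between $\za_r$ and $\za_{r'}$. By \eqref{glue} this also holds for $r=r'$, if we count $T_r$. All these triangles lie on one path in $G$, so $(-1)^w$ is itself a row sign times a column sign. Two consecutive blocks share one row, or share one column, or are linked by one diagonal entry. Every other diagonal entry outside the blocks is alone in its row or in its column. We can therefore remove all signs, one block after the other, by multiplying rows and columns by $-1$.
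\end{proof}

\section{Main result}
\begin{proof}[Proof of Theorem~\ref{main}]
Composing the equivalences of Lemma~\ref{nakayama} and Theorem~\ref{equivalence}, we obtain an equivalence $F$ with $F(\zg)=M_\zg$. Part (a) is contained in Theorem~\ref{equivalence}. Parts (b)--(e) hold in $\smod\zL$ and are preserved by a triangle equivalence. The projective cover of $M_\zg$ is $P_0(\zg)$. Its kernel has no projective summand, since $\Ext^1(M_\zg,B)=0$. So the kernel is $M_{R\zg}$, with projective cover $P_0(R\zg)=P_1(\zg)$. Part (f) is Proposition~\ref{cokernel}.
\end{proof}

\section{An example}\label{sect ex}
Write $(x,y,z)$ for the cycle $x\to y\to z\to x$, and let $Q$ be the union of the cycles
\begin{gather*}
(6,1,2),\ (4,6,1),\ (3,4,6),\ (3,4,14),\ (5,6,3),\ (13,3,5),\ (10,13,3),\\
(8,10,13),\ (7,8,10),\ (9,10,7),\ (9,10,15),\ (12,7,9),\ (11,12,7).
\end{gather*}
Let $\za_s$ be the arrow $2s-1\to2s$, for $1\le s\le6$. Let $\zg$ start at the end of $\rho(1)$ in the boundary triangle of $\za_1$, cross $\rho(2)$, cut off the corners $\za_2,\dots,\za_5$, cross $\rho(11)$, and stop at the end of $\rho(12)$ in the boundary triangle of $\za_6$. This curve represents a 2-diagonal, and all steps from $1$ to $6$ are forward. With rows $2,4,5,7,10$ and columns $3,6,8,9,11$, we have
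\[f_\zg=\begin{bmatrix}
2\to6\to3&2\to6&0&0&0\\
4\to6\to3&4\to6&0&0&0\\
0&5\to6&5\to13\to8&0&0\\
0&0&7\to8&7\to9&7\to11\\
0&0&0&10\to7\to9&10\to7\to11
\end{bmatrix}.\]
The representative is not taut, and the path $2\to6\to3\to10\to7\to11$ is valid without being a rail. Let $h$ be the matrix whose only entry is this path, in the upper right corner. Read literally, the definition in \cite{SS1} gives $f_\zg+h$.

For $z=12$, the construction of Lemma~\ref{paths} shows that $U$ consists of all vertices except $5,8,13$, and that
\[\mu=\{12\to7,\ 9\to10,\ 7\to8,\ 10\to13,\ 3\to5,\ 3\to4,\ 6\to1\}.\]
At the vertex $12$, the map $f_\zg+\theta h$ therefore has the matrix
\[\begin{bmatrix}1&1&0&\theta\\1&1&0&0\\0&0&1&1\\0&0&1&1\end{bmatrix}\]
with rows $p_2,p_4,p_7,p_{10}$ and columns $p_3,p_6,p_9,p_{11}$. Its rank is $2$ for $\theta=0$ and $3$ for $\theta=1$. Hence $\coker(f_\zg+h)\not\cong M_\zg$, and the additional entry must be omitted.

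Moreover, $p_{11}-p_9$ lies in the kernel of $f_\zg$, and $h$ maps it to $p_2$, which is not in the image of $f_\zg$. So the morphism $P_1(\zg)\to M_\zg$ induced by $h$ does not factor through $f_\zg$. A module $M$ with minimal presentation $f$ is $\tau$-rigid if and only if $\Hom(f,M)$ is surjective \cite[Proposition 2.4]{AIR}. Thus the indecomposable syzygy $M_\zg$ is not a $\tau$-rigid $B$-module.

\end{document}
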